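\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\mul}{\mathbf{m}}
\newcommand{\inv}{\mathbf{i}}
\newcommand{\uni}{\mathbf{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sX}{\mathsf{X}}

\title{A short proof of non-commutative Stone duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lawson's duality between boolean inverse monoids and boolean groupoids.
An inverse monoid is already a groupoid under its restricted product.
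In the boolean case, passing to spaces of ultrafilters preserves the pullbacks that occur in the groupoid axioms,
and so turns this groupoid into an \'etale topological groupoid.
This replaces both the calculus of filters and cosets and the construction of a groupoid of germs.

\medskip
\noindent
2020 {\em Mathematics Subject Classification}: 20M18, 18B40, 06E15.
\end{abstract}

\maketitle

\section{Statement of the theorem}

Inverse semigroups and \'etale groupoids are two languages for partial symmetry.
Lawson \cite{L10} extended Stone duality to a dictionary between them.
He remarked that, since an inverse monoid can be regarded as an ordered groupoid, his theorem has groupoids on both sides.
In this paper we make that remark the method of proof.
We first recall the two categories involved, and then compare the argument with earlier ones.

Let $P$ be a poset with least element $0$.
We write $p^{\downarrow} = \{q \in P \colon q \leq p\}$, and $A^{\uparrow}$ for the set of elements lying above some member of $A \subseteq P$.
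A {\em filter} is a non-empty set $A = A^{\uparrow}$ any two of whose elements have a lower bound in $A$.
It is {\em proper} if $0 \notin A$, and the maximal proper filters are the {\em ultrafilters}.

Let $S$ be an inverse monoid with zero, and $E(S)$ its set of idempotents.
Put $\dom(s) = s^{-1}s$ and $\ran(s) = ss^{-1}$.
We give $S$ its natural partial order, in which $s \leq t$ means $s = t\dom(s)$.
Call $s$ and $t$ {\em orthogonal} when $s^{-1}t = 0 = st^{-1}$.
Then $S$ is a {\em boolean inverse monoid} when:
\begin{description}
\item[{\rm (BM1)}] the idempotents form a boolean algebra under $\leq$;
\item[{\rm (BM2)}] any two elements have a meet;
\item[{\rm (BM3)}] any two orthogonal elements have a join.
\end{description}
The {\em morphisms} are the semigroup homomorphisms $\theta \colon S \rightarrow T$ for which:
\begin{description}
\item[{\rm (M1)}] $\theta$ restricts to a boolean algebra homomorphism $E(S) \rightarrow E(T)$;
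\item[{\rm (M2)}] $\theta$ preserves binary meets;
\item[{\rm (M3)}] $\theta^{-1}(A)$ is an ultrafilter of $S$ whenever $A$ is an ultrafilter of $T$.
\end{description}

For a groupoid $G$ we write $G_{0}$ for the identities, $\dom, \ran \colon G \rightarrow G_{0}$ for domain and range,
and $G \ast G = \{(g,h) \colon \dom(g) = \ran(h)\}$.
Subsets of $G$ are inverted and multiplied elementwise, using those products that are defined.
A {\em bisection} is a subset $U$ on which $\dom$ and $\ran$ are injective; this amounts to $U^{-1}U, UU^{-1} \subseteq G_{0}$.
A {\em boolean groupoid} is a topological groupoid $G$ such that:
\begin{description}
\item[{\rm (BG1)}] $G$ is hausdorff and {\em \'etale}, the latter meaning that $\dom \colon G \rightarrow G_{0}$ is a local homeomorphism;
\item[{\rm (BG2)}] the subspace $G_{0}$ is compact;
\item[{\rm (BG3)}] the set $\sA(G)$ of compact open bisections is a basis.
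\end{description}
The {\em morphisms} are the continuous functors $\alpha \colon G \rightarrow H$ that are {\em covering}:
whenever $x \in G_{0}$ and $h \in H$ satisfy $\dom(h) = \alpha(x)$, there is exactly one $g \in G$ with $\dom(g) = x$ and $\alpha(g) = h$.

\begin{maintheorem}[Lawson]
Boolean groupoids and boolean inverse monoids form dually equivalent categories.
A dual equivalence is given by $G \mapsto \sA(G)$ and $\alpha \mapsto \alpha^{-1}$.
\end{maintheorem}

The main difficulty is to produce a topological groupoid from $S$, and there are two established methods.
The first multiplies filters, describes ultrafilters as cosets of idempotent filters, and then verifies that the resulting groupoid is topological and \'etale.
It is used in \cite{L10,LL,L22} and recently in \cite{L26}.
The second lets $S$ act on the Stone space of $E(S)$, forms germs, and defines a product and a topology on them;
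see \cite{E1,E2,S,K}.
Ng and Tian \cite{NT} give a concise account of the recovery of $S$ by this method,
and report a proof by Renault of an equivalence with different morphisms.
A much more general correspondence, based on sheaves, is due to Cockett and Garner \cite{CG}.

Here the product of ultrafilters, the groupoid axioms, continuity and the \'etale property are all obtained at once,
by applying a pullback-preserving functor to a groupoid that we already have.
The two lemmas that supply this functor concern posets and involve no multiplication.
The rest of the proof also shrinks.
Since a basic open set is the Stone space of a principal order ideal,
we need no results on compatible joins, on distributivity in $S$, or on the primeness of ultrafilters.
Since we show that $\sA$ is full and faithful, morphisms are handled using points of groupoids,
and the second functor and the second natural isomorphism require no separate verification.

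Several ingredients are known.
The groupoid underlying $S$ is that of the Ehresmann--Schein--Nambooripad theorem \cite{L},
and ordered groupoids are treated as internal groupoids in posets by DeWolf and Pronk \cite{DP}.
The nearest precedent known to us is the appendix to Lawson, Margolis and Steinberg \cite{LMS},
which connects the groupoid of all filters with the soberification of this ordered groupoid.
Thus the idea of passing to a space of filters at the level of the ordered groupoid is not ours.
Our contribution is the direct argument for ultrafilters in Lemma~\ref{pullback} and its use to prove the duality.
Lemma~\ref{local} is close to the duality between boolean sets and \'etal\'e spaces in \cite{KL}.
The passage to disjoint sets in Proposition~\ref{iso} also occurs in \cite{NT}.
Lemmas~\ref{monoid} and~\ref{points} and Proposition~\ref{functor} are standard and have counterparts in \cite{L10}; we prove them in full.

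We assume only elementary topology and the following textbook facts.
\begin{itemize}
\item {\em Stone's representation theorem} \cite[Chapter~IV]{BS}.
The ultrafilters of a boolean algebra $B$ form a compact hausdorff space with basic open sets $\{A \colon b \in A\}$,
and $b \mapsto \{A \colon b \in A\}$ is an isomorphism from $B$ to the algebra of clopen sets.
We allow the one-element algebra, whose space is empty.
\item {\em Inverse semigroups} \cite[Chapters~1 and~3]{L}.
A regular semigroup is inverse exactly when its idempotents commute.
In an inverse monoid $S$, products and inversion preserve the order, $E(S) = 1^{\downarrow}$, and the meet of two idempotents is their product.
Under the {\em restricted product}, in which $st$ is retained only when $\dom(s) = \ran(t)$, the set $S$ is a groupoid with identities $E(S)$.
\item {\em Equivalences} \cite[Section~IV.4]{M}.
A full and faithful functor which reaches every object up to isomorphism is an equivalence.
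\end{itemize}

\section{The proof}

We start with posets.
A poset $P$ with least element is {\em locally boolean} if every $p^{\downarrow}$ is a boolean algebra.
A map $\varphi \colon P \rightarrow Q$ between such posets is a {\em local isomorphism}
if it restricts to an order isomorphism from $p^{\downarrow}$ onto $\varphi(p)^{\downarrow}$ for every $p$.
These maps preserve order and zero, and are the arrows of a category.
They can be cancelled:
\begin{equation}\label{cancel}
\text{if $\varphi$ preserves order and $\psi$, $\psi\varphi$ are local isomorphisms, then so is $\varphi$.}
\end{equation}
Indeed, on $p^{\downarrow}$ the map $\varphi$ is $\psi\varphi$ followed by the inverse of
$\psi \colon \varphi(p)^{\downarrow} \rightarrow \psi\varphi(p)^{\downarrow}$.

Let $\sX(P)$ be the set of ultrafilters of $P$, and let $\K_{p}$ consist of those containing $p$.
Because filters are directed downwards, the sets $\K_{p}$ form a basis for a topology on $\sX(P)$,
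and the sets $\K_{q}$ with $q \leq p$ form a basis for $\K_{p}$.

\begin{lemma}\label{local}
Let $P$ be a locally boolean poset.
\begin{enumerate}
\item Each $\K_{p}$ is compact, and $q \mapsto \K_{q}$ is a bijection from $p^{\downarrow}$ to the set of compact open subsets of $\K_{p}$.
\item If $\varphi \colon P \rightarrow Q$ is a local isomorphism, then $\varphi_{\ast}(A) = \varphi(A)^{\uparrow}$ defines a map $\sX(P) \rightarrow \sX(Q)$
which takes each $\K_{p}$ homeomorphically onto $\K_{\varphi(p)}$.
This makes $\sX$ a covariant functor to topological spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $A \mapsto A \cap p^{\downarrow}$ and $B \mapsto B^{\uparrow}$ are mutually inverse bijections
between the proper filters of $P$ containing $p$ and the proper filters of $p^{\downarrow}$.
They preserve inclusion, hence maximality.
They therefore identify $\K_{p}$ with the Stone space of $p^{\downarrow}$, and the sets $\K_{q}$ for $q \leq p$ with its basic open sets.
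Now apply Stone's theorem.

(2) If $p \in A$ then $\varphi(A)^{\uparrow} = \varphi(A \cap p^{\downarrow})^{\uparrow}$.
So on $\K_{p}$ the map $\varphi_{\ast}$ is the homeomorphism of Stone spaces induced by the isomorphism $p^{\downarrow} \cong \varphi(p)^{\downarrow}$.
Functoriality holds because $\psi(B^{\uparrow})^{\uparrow} = \psi(B)^{\uparrow}$ for any order-preserving $\psi$.
\end{proof}

Given local isomorphisms $\varphi \colon P \rightarrow R$ and $\psi \colon Q \rightarrow R$, order the set
$$W = \{(p,q) \in P \times Q \colon \varphi(p) = \psi(q)\}$$
componentwise.
In $W$, the set $(p,q)^{\downarrow}$ is the graph of the isomorphism $p^{\downarrow} \cong \varphi(p)^{\downarrow} \cong q^{\downarrow}$.
Hence $W$ is locally boolean and its projections $\pi_{1}, \pi_{2}$ are local isomorphisms.
By \eqref{cancel}, it is the pullback of $\varphi$ and $\psi$ in our category.
The next lemma is the key step.

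\begin{lemma}\label{pullback}
The functor $\sX$ preserves pullbacks.
That is, $\gamma = (\pi_{1\ast}, \pi_{2\ast})$ is a homeomorphism from $\sX(W)$ to
$$Y = \{(A,B) \in \sX(P) \times \sX(Q) \colon \varphi_{\ast}(A) = \psi_{\ast}(B)\}.$$
It takes $\K_{(p,q)}$ onto $Y \cap (\K_{p} \times \K_{q})$ for each $(p,q) \in W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}(2), the sets $\K_{(p,q)}$, $\K_{p}$, $\K_{q}$ and $\K_{\varphi(p)}$ are the corners of a commutative square of bijections.
This gives the last assertion, and so the continuous map $\gamma$ is open.
To see that it is bijective, fix $(A,B) \in Y$ and put
$$Z = (A \times B) \cap W.$$

We claim that every $(p,q) \in A \times B$ lies above an element of $Z$.
Choose $z \leq \varphi(p), \psi(q)$ in the filter $\varphi_{\ast}(A) = \psi_{\ast}(B)$,
and take $p' \leq p$ and $q' \leq q$ with $\varphi(p') = z = \psi(q')$.
The map $\varphi_{\ast}$ is injective on $\K_{p}$ and takes $\K_{p'}$ onto $\K_{z}$, which contains $\varphi_{\ast}(A)$.
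Hence $p' \in A$.
In the same way $q' \in B$, proving the claim.

It follows that $Z$ is non-empty and directed downwards, and so is a proper filter of $W$.
For any $(p,q) \in Z$ we have $(A,B) \in Y \cap (\K_{p} \times \K_{q}) = \gamma(\K_{(p,q)})$, so $\gamma$ is surjective.
If $\gamma(C) = (A,B)$ then $C \subseteq Z$, and $C = Z$ by maximality, so $\gamma$ is injective.
\end{proof}

We now apply this functor to a boolean inverse monoid.

\begin{proposition}\label{groupoid}
If $S$ is a boolean inverse monoid, then $\sX(S)$ carries the structure of a boolean groupoid $\sG(S)$.
The sets $\K_{s}$ are compact open bisections, and satisfy $\K_{s}^{-1} = \K_{s^{-1}}$ and $\K_{s}\K_{t} = \K_{st}$.
\end{proposition}

\begin{proof}
Put $E = E(S)$ and regard $S$ as a groupoid under the restricted product.
Its structure maps are $\dom, \ran \colon S \rightarrow E$, the inclusion $\uni \colon E \rightarrow S$,
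the inversion $\inv \colon S \rightarrow S$ and the multiplication $\mul \colon S \ast S \rightarrow S$.

The map $\dom \colon s^{\downarrow} \rightarrow \dom(s)^{\downarrow}$ is an order isomorphism, with inverse $e \mapsto se$.
So by (BM1) both $S$ and $E$ are locally boolean, and $\dom$ is a local isomorphism.
The inclusion $\uni$ of $1^{\downarrow}$, the order automorphism $\inv$, and $\ran = \dom\inv$ are local isomorphisms too.
The poset $S \ast S$ is the pullback of $\dom$ and $\ran$, and $\mul$ is a local isomorphism by \eqref{cancel}, since $\dom\mul = \dom\pi_{2}$.

The groupoid axioms are the equations
\begin{gather*}
\dom\uni = \ran\uni = \id, \qquad \dom\mul = \dom\pi_{2}, \qquad \ran\mul = \ran\pi_{1}, \qquad \dom\inv = \ran, \qquad \ran\inv = \dom,\\
\mul(\id,\uni\dom) = \mul(\uni\ran,\id) = \id, \qquad \mul(\inv,\id) = \uni\dom, \qquad \mul(\id,\inv) = \uni\ran,\\
\mul(\mul \times \id) = \mul(\id \times \mul).
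\end{gather*}
They involve only composites, projections from pullbacks and induced maps into pullbacks.
By Lemma~\ref{pullback} they remain true after applying $\sX$.
Thus $\sX(S)$ is a topological groupoid, with multiplication $\mul_{\ast}\gamma^{-1}$ and inversion $\inv_{\ast}$.

The map $\uni_{\ast}$ identifies its space of objects $\sX(E)$ with the compact subspace $\K_{1}$ of $\sX(S)$.
Its domain and range maps take the compact open set $\K_{s}$ homeomorphically onto $\K_{\dom(s)}$ and $\K_{\ran(s)}$.
So the groupoid is \'etale and the $\K_{s}$ are a basis of compact open bisections.
If $A \neq B$ are ultrafilters, then by (BM2) we may form the filter $\{a \wedge b \colon a \in A,\, b \in B\}^{\uparrow}$.
It contains both $A$ and $B$, so it is not proper.
Thus $a \wedge b = 0$ for some $a \in A$ and $b \in B$, and $\K_{a}$, $\K_{b}$ are disjoint neighbourhoods of $A$, $B$.
This proves (BG1)--(BG3).

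We have $\K_{s}^{-1} = \inv_{\ast}(\K_{s}) = \K_{s^{-1}}$,
and $\K_{s}\K_{t} = \mul_{\ast}(\K_{(s,t)}) = \K_{st}$ whenever $\dom(s) = \ran(t)$.
For arbitrary $s$ and $t$, put $e = \dom(s)\ran(t)$, so that $\dom(se) = e = \ran(et)$.
If $g \in \K_{s}$ and $h \in \K_{t}$ are composable, then $\dom(g) = \ran(h)$ lies in $\K_{\dom(s)} \cap \K_{\ran(t)} = \K_{e}$.
The domain map is injective on $\K_{s}$ and takes $\K_{se}$ onto $\K_{e}$, so $g \in \K_{se}$; dually $h \in \K_{et}$.
Hence $\K_{s}\K_{t} = \K_{se}\K_{et} = \K_{set} = \K_{st}$.
\end{proof}

Next we go from groupoids to monoids.

\begin{lemma}\label{monoid}
If $G$ is a boolean groupoid, then $\sA(G)$ is a boolean inverse monoid.
Its order is inclusion, its meets are intersections, and its idempotents are the clopen subsets of $G_{0}$.
Two elements are orthogonal exactly when they are disjoint and their union is a bisection.
\end{lemma}

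\begin{proof}
Let $U, V \in \sA(G)$.
Since $U$ is a bisection, $U \cap G_{0} = \{g \in U \colon \dom(g) \in U\}$, which is open.
Hence $G_{0}$ is open, and belongs to $\sA(G)$.
As $G$ is \'etale, $\dom$ maps $V$ homeomorphically onto an open set; let $\sigma$ be the inverse map.
Then the bisection
$$UV = \{k \in G \colon \dom(k) \in \dom(V) \text{ and } k\,\sigma(\dom(k))^{-1} \in U\}$$
is open.
It is compact, being a continuous image of the closed subset $(U \times V) \cap (G \ast G)$ of $U \times V$.
So $\sA(G)$ is a monoid with identity $G_{0}$ and zero $\emptyset$.
It is regular because $UU^{-1}U = U$.

If $UU = U$ then $U^{-1} = U^{-1}UU^{-1} = (U^{-1}U)(UU^{-1}) \subseteq G_{0}$.
So the idempotents are the clopen subsets of $G_{0}$, multiplied by intersection.
Thus $\sA(G)$ is inverse and satisfies (BM1).
We have $U^{-1}U = \dom(U)$, and $U = V\dom(U)$ exactly when $U \subseteq V$.
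Since $G$ is hausdorff, $U \cap V$ is compact, giving (BM2).
Finally, $U$ and $V$ are orthogonal exactly when they have disjoint domains and disjoint ranges.
This is the stated condition, and $U \cup V$ is then their join, giving (BM3).
\end{proof}

\begin{proposition}\label{iso}
For every boolean inverse monoid $S$, the map $s \mapsto \K_{s}$ is an isomorphism from $S$ to $\sA(\sG(S))$.
\end{proposition}

\begin{proof}
It is a homomorphism by Proposition~\ref{groupoid}.
As the order is defined by the multiplication, we need only show that it is bijective.
If $\K_{s} = \K_{t}$ then both equal $\K_{s} \cap \K_{t} = \K_{s \wedge t}$, and so $s = s \wedge t = t$ by Lemma~\ref{local}(1).

A compact open bisection is a finite union of basic sets.
By induction, surjectivity will follow if every bisection of the form $\K_{s} \cup \K_{t}$ is basic.
The set $\K_{t} \setminus \K_{s}$ is compact and open, so by Lemma~\ref{local}(1) it is $\K_{v}$ for some $v$.
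By Lemma~\ref{monoid} the elements $\K_{s}$ and $\K_{v}$ are orthogonal, and by injectivity so are $s$ and $v$.
Thus $s \vee v$ exists by (BM3).
Now $\K_{s} \cup \K_{t}$ is a compact open subset of $\K_{s \vee v}$, and is basic by Lemma~\ref{local}(1) again.
\end{proof}

It remains to treat morphisms.
For an element $g$ of a boolean groupoid $G$, let $\F_{g}$ be the set of members of $\sA(G)$ containing $g$.

\begin{lemma}\label{points}
We have $\bigcap \F_{g} = \{g\}$, and $g \mapsto \F_{g}$ is a bijection from $G$ to the set of ultrafilters of $\sA(G)$.
\end{lemma}

\begin{proof}
Since $\sA(G)$ is a basis of a hausdorff space, $\F_{g}$ is a proper filter with intersection $\{g\}$.
In particular $\F_{g} \subseteq \F_{h}$ forces $g = h$.
The members of any proper filter are compact closed sets with the finite intersection property, so the filter is contained in some $\F_{g}$.
Hence the $\F_{g}$ are precisely the maximal proper filters.
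\end{proof}

\begin{proposition}\label{functor}
If $\alpha \colon G \rightarrow H$ is a morphism of boolean groupoids, then $\theta(U) = \alpha^{-1}(U)$ defines a morphism $\theta \colon \sA(H) \rightarrow \sA(G)$,
and $\theta$ determines $\alpha$.
\end{proposition}

\begin{proof}
Let $U, V \in \sA(H)$.
As $\alpha$ is a functor, $\theta(U^{-1}) = \theta(U)^{-1}$ and $\theta(U)\theta(V) \subseteq \theta(UV)$.
Conversely, if $\alpha(k) = uv$ with $u \in U$ and $v \in V$, lift $v$ to an element $h$ with $\dom(h) = \dom(k)$.
Then $k = (kh^{-1})h \in \theta(U)\theta(V)$.
So $\theta$ preserves products.
Also $\theta(H_{0}) = G_{0}$: if $\alpha(g)$ is an identity, then $g$ and $\dom(g)$ are lifts of it with the same domain, and are therefore equal.

Consequently the open set $N = \theta(U)$ satisfies $N^{-1}N, NN^{-1} \subseteq G_{0}$, and is a bisection.
It is homeomorphic to $\dom(N) = N^{-1}N = \alpha^{-1}(U^{-1}U)$, which is a closed subset of $G_{0}$.
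So $N$ is compact and belongs to $\sA(G)$.
Conditions (M1) and (M2) now hold because inverse images respect the set operations.
Finally $\theta^{-1}(\F_{g}) = \F_{\alpha(g)}$.
By Lemma~\ref{points}, this gives (M3) and recovers $\alpha$ from $\theta$.
\end{proof}

\begin{proposition}\label{full}
Let $G$ and $H$ be boolean groupoids, and let $\theta \colon \sA(H) \rightarrow \sA(G)$ be a semigroup homomorphism satisfying {\rm (M3)}.
Then $\theta = \alpha^{-1}$ for some morphism $\alpha \colon G \rightarrow H$.
\end{proposition}

\begin{proof}
By (M3) and Lemma~\ref{points}, we may define $\alpha$ by $\F_{\alpha(g)} = \theta^{-1}(\F_{g})$.
This says that $\theta(U) = \alpha^{-1}(U)$ for every $U \in \sA(H)$.
In particular $\alpha$ is continuous.

Suppose that $gh$ is defined, and put $k = \alpha(gh)$.
For $U \in \F_{\alpha(g)}$ and $V \in \F_{\alpha(h)}$ we have $gh \in \theta(U)\theta(V) = \theta(UV)$, so $k = uv$ with $u \in U$ and $v \in V$.
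Here $v$ is the only element of $V$ with domain $\dom(k)$, and $u = kv^{-1}$.
So the pair $(u,v)$ does not depend on $U$, and dually it does not depend on $V$.
Therefore $u \in \bigcap \F_{\alpha(g)}$ and $v \in \bigcap \F_{\alpha(h)}$.
By Lemma~\ref{points}, the product $\alpha(g)\alpha(h)$ is defined and equals $\alpha(gh)$.
Since the identities of a groupoid are its idempotents, $\alpha$ is a functor.

Now let $x \in G_{0}$ and $h \in H$ satisfy $\dom(h) = \alpha(x)$, and choose $U \in \F_{h}$.
Then $x \in \theta(U^{-1}U) = \theta(U)^{-1}\theta(U)$, so the bisection $\theta(U)$ contains exactly one element $g$ with domain $x$.
The elements $\alpha(g)$ and $h$ of $U$ have the same domain, so they are equal.
Every lift of $h$ lies in $\theta(U)$, so $g$ is the only lift with domain $x$.
\end{proof}

\begin{proof}[Proof of the theorem]
By Lemma~\ref{monoid} and Proposition~\ref{functor}, $\sA$ is a faithful contravariant functor.
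It is full by Proposition~\ref{full}, and it reaches every boolean inverse monoid up to isomorphism by Proposition~\ref{iso}.
\end{proof}

We finish with two remarks and an example, relating the proof to \cite{L10}.

\begin{remark}
The duality obtained is the one constructed in \cite{L10}.
The product of composable ultrafilters $A$ and $B$ is $\mul_{\ast}(Z)$, with $Z$ as in the proof of Lemma~\ref{pullback},
and the claim proved there shows that this is $(AB)^{\uparrow}$.
The quasi-inverse of $\sA$ determined by Proposition~\ref{iso} sends $\theta \colon S \rightarrow T$
to the morphism $\alpha$ with $\alpha^{-1}(\K_{s}) = \K_{\theta(s)}$, that is, to $A \mapsto \theta^{-1}(A)$.
The accompanying natural isomorphism $\eta \colon G \rightarrow \sG(\sA(G))$ satisfies $\eta^{-1}(\K_{U}) = U$, and so is $g \mapsto \F_{g}$.
\end{remark}

\begin{remark}
Proposition~\ref{full} does not assume (M1) or (M2).
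Together with Propositions~\ref{iso} and~\ref{functor}, it shows that these two conditions follow from (M3)
for every semigroup homomorphism between boolean inverse monoids.
\end{remark}

\begin{example}
In Proposition~\ref{functor} we did not assume that $\alpha$ is proper, and we deduced the compactness of $\alpha^{-1}(U)$ from that of its domain.
It would not be enough to observe that $\alpha^{-1}(U)$ is a clopen bisection; compare Proposition~2.18(6) in the preprint of \cite{L10}.
To see this, let $X$ be the one-point compactification of $\mathbb{N}$, view $X \times \mathbb{Z}_{2}$ as a bundle of groups over $X$, and remove the non-identity element over $\infty$.
What remains is a boolean groupoid, and its non-identity elements form a clopen bisection which is infinite and discrete.
\end{example}

\end{document}
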